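\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{bem}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Res}{\operatorname{Res}}
\allowdisplaybreaks

\begin{document}

\title[Curved symmetry breaking operators]{Curved symmetry breaking operators on differential forms and the factorization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetry breaking operators, Branson-Gover operators, factorization identities, Poincar\'e metrics, harmonic maps, scattering operators}
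\subjclass[2020]{Primary 53C18; Secondary 22E46, 58J50, 58J70}

\begin{abstract}
We attach to every submanifold $M^m$, $m\ge3$, of a Riemannian manifold $X^n$ natural conformally covariant polynomial families of differential operators from forms on $X$ to forms on $M$. For a Euclidean hyperplane they are the symmetry breaking families of Fischmann, Juhl and Somberg. We prove that they satisfy both systems of factorization identities of the flat theory without correction terms. The factors are the intrinsic Branson-Gover operators, the differentials and the co-differentials of the two manifolds. This proves the conjecture of these authors for arbitrary hypersurfaces, in all orders below the even one of the two dimensions, and extends it to every codimension. If both dimensions are odd, the order is unrestricted. We also realize the families as residues of two-parameter families of non-local operators. These are curved analogs of the Kobayashi-Speh operators and satisfy functional equations with the scattering operators of both manifolds.
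\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformally covariant operator on a manifold $M$ is often best understood as one value of a family of operators from a larger manifold $X$ to $M$. Juhl \cite{J} developed this point of view for the GJMS operators and Branson's $Q$-curvature. His families are polynomials in a parameter $\lambda$. At special values of $\lambda$ they split into a family of lower order and a GJMS operator, and these \emph{factorization identities} lead to the recursive formulas of \cite{J2}. On spheres, the families are residues of the symmetry breaking operators of Kobayashi and Speh \cite{KS1}.

Fischmann, Juhl and Somberg \cite{FJS} and, independently, Kobayashi, Kubo and Pevzner \cite{KKP} found all conformal symmetry breaking differential operators $\Omega^p(\R^n)\to\Omega^q(\R^{n-1})$. The list is dominated by the families $D_N^{(p\to p)}(\lambda)$ of the first type and $D_N^{(p\to p-1)}(\lambda)$ of the second type. By \cite[Section 6]{FJS}, they obey two systems of identities. The \emph{main} factorizations contain the Branson-Gover operators \cite{BG} of both spaces, and the \emph{supplementary} ones contain their differentials and co-differentials. The introduction of \cite{FJS} states the conjecture that both systems extend literally to curved analogs of the families.

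For compactified Poincar\'e-Einstein metrics, identities of this kind on functions are due to Juhl \cite{J}, and the supplementary ones on forms are announced in \cite[Remark 6.3.3]{FJS}. For general hypersurfaces, curved families on functions were constructed by Juhl \cite{J}, Gover and Peterson \cite{GP}, and Juhl and {\O}rsted \cite{JO}, while \cite{FJS} treats the first-order families on forms. To our knowledge, beyond low orders no family on a general hypersurface was known to satisfy the identities, even on functions. The difficulty is that one family has to factor through the intrinsic operators of two different conformal structures.

In the present paper, we construct such families in any codimension. Let $\iota:M^m\to X^n$ be an embedding with $3\le m<n$, let $g$ be a metric on $X$, and put $h=\iota^*g$ and $c=n-m$. As in \cite{FJS}, operators on $X$ carry a bar. We call $N\in\N_0$ \emph{admissible} if it is smaller than every even number among $m$ and $n$. A family is \emph{natural} if its coefficients in local coordinates are universal polynomials in the jets of $g$ and $\iota$ and in $g^{-1}$, $h^{-1}$.

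\begin{thm}\label{A}
Let $N$ be admissible. Put $q=p$ for even $N$ and $q=p-1$ for odd $N$, and let $0\le q\le m$. Then Definition \ref{def-D} yields a natural family
$$
 D_N^{(p\to q)}(g;\lambda):\Omega^p(X)\to\Omega^q(M)
$$
of differential operators of order at most $N$. It is polynomial in $\lambda$ and satisfies
\begin{equation}\label{cov}
 e^{(N-\lambda-q)\iota^*\varphi}D_N^{(p\to q)}(e^{2\varphi}g;\lambda)
 =D_N^{(p\to q)}(g;\lambda)\,e^{-(\lambda+p)\varphi},\quad\varphi\in C^\infty(X).
\end{equation}
For a hypersurface with a chosen unit normal, Hodge conjugation supplies such families for both $q=p$ and $q=p-1$ and every admissible $N$. For $\R^{n-1}\subset\R^n$, these are the families of \cite{FJS}.
\end{thm}

The next two theorems are the main results. Let $L_{2k}^{(p)}$ and $\bar L_{2k}^{(p)}$ be the Branson-Gover operators of $(M,h)$ and $(X,g)$.

\begin{thm}\label{B}
For admissible $N$ and $2\le 2k\le N$, we have
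\begin{align}
 (\tfrac n2-p\pm k)\,D_N^{(p\to q)}(k-\tfrac n2)
 &=D_{N-2k}^{(p\to q)}(-k-\tfrac n2)\,\bar L_{2k}^{(p)},\label{main1}\\
 (\tfrac m2-q\mp k)\,D_N^{(p\to q)}(N-k-\tfrac m2)
 &=L_{2k}^{(q)}\,D_{N-2k}^{(p\to q)}(N-k-\tfrac m2),\label{main2}
\end{align}
with the upper signs for $q=p$ and the lower signs for $q=p-1$. Moreover,
\begin{equation}\label{main3}
 D_{2k}^{(p\to p)}(k-\tfrac n2)=-\iota^*\bar L_{2k}^{(p)}
 \quad\mbox{and}\quad
 D_{2k}^{(p\to p)}(k-\tfrac m2)=-L_{2k}^{(p)}\iota^*.
\end{equation}
\end{thm}

\begin{thm}\label{C}
Whenever the orders on both sides are admissible, we have
\begin{align}
 c\,D_{2\ell}^{(p\to p)}(-p)&=2\ell\,D_{2\ell-1}^{(p+1\to p)}(-p-1)\,\bar d,\label{s1}\\
 c\,D_{2\ell}^{(p\to p)}(2\ell-p)&=-2\ell\,d\,D_{2\ell-1}^{(p\to p-1)}(2\ell-p),\label{s2}\\
 (m-2p-2\ell)\,D_{2\ell+1}^{(p\to p-1)}(p-m+2\ell)&=c\,\delta\,D_{2\ell}^{(p\to p)}(p-m+2\ell),\label{s3}\\
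 (n-2p+2\ell)\,D_{2\ell+1}^{(p+1\to p)}(p+1-n)&=c\,D_{2\ell}^{(p\to p)}(p-n)\,\bar\delta.\label{s4}
\end{align}
For hypersurfaces, the Hodge conjugates of these identities also hold.
\end{thm}

For $c=1$, these are the identities of \cite[Sections 6.2 and 6.3]{FJS}, with the same constants. Nothing is assumed about the curvature of $g$ or the second fundamental form. As a consequence, the flat formulas for the $Q$-curvature and gauge companion operators hold along every submanifold (Corollary \ref{QG}).

We comment on the range of orders. If $m$ and $n$ are odd, every $N$ is admissible. For a hypersurface, let $e$ be the even one of the two dimensions. There is no natural operator $L^{(0)}_{e+2}$ in dimension $e$ \cite{GH}, so the system of identities has no natural version for $N\ge e+2$. This leaves the two orders $e$ and $e+1$. There we obtain a natural family only in the critical case $N=m=e$, $p=q=0$, and we do not decide the other cases. However, the bound on $N$ is needed only for naturality. Once the undetermined Taylor coefficients in our construction are chosen, covariance and all identities hold in every order.

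The idea of the construction is the following. Forms on $X$ and on $M$ extend to formal eigenforms $u$ and $v$ of the respective Poincar\'e metrics $g_+$ and $h_+$. We extend $\iota$ to a formal harmonic map $\Phi$ between these metrics, and we read off $D_N(\lambda)$ from the logarithmic divergence of
\begin{equation}\label{idea}
 \int\langle\Phi^*u,v\rangle\,dvol_{h_+}
 \qquad\mbox{or}\qquad
 \int\langle\Phi^*u,dv\rangle\,dvol_{h_+}.
\end{equation}
The main factorizations come from the poles of $u$ and $v$. The supplementary ones come from the fact that $\Phi^*$ commutes with $d$. Neither argument needs $\Phi$ to be isometric, and this is why both intrinsic geometries can be used at once.

The integrals \eqref{idea} themselves have a meaning. Assume that $M$ and $X$ bound compact manifolds with even asymptotically hyperbolic metrics, and that $\iota$ extends to a map between them as in Section \ref{nonlocal}. Let $S_q(z)$ and $\bar S_p(s)$ be the scattering operators on forms.

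\begin{thm}\label{D}
For $q\in\{p,p-1\}$, there is a family $A^{(p\to q)}(s,z):\Omega^p(X)\to\Omega^q(M)$, meromorphic in $(s,z)\in\C^2$, with the following properties.
\begin{itemize}
\item[(1)] Under $\hat g=e^{2\varphi}g$, we have $e^{(\frac m2-q+z)\iota^*\varphi}\hat A^{(p\to q)}(s,z)=A^{(p\to q)}(s,z)e^{(\frac n2-p-s)\varphi}$.
\item[(2)] $A^{(p\to q)}(s,z)=A^{(p\to q)}(-s,z)\,\bar S_p(s)=S_q(z)\,A^{(p\to q)}(s,-z)$.
\item[(3)] For $N\in\N_0$ with $N\equiv p-q \pmod 2$, it has at most a simple pole along $s+z=N+\frac c2$. The residue is $-R_N^p$ (see \eqref{R}), which is an explicit rational multiple of $D_N^{(p\to q)}(s-\frac n2)$.
\end{itemize}
\end{thm}

Graham and Zworski \cite{GZ} passed from Knapp-Stein operators to scattering operators. Theorem \ref{D} takes the same step for the functional equations and residue formulas of \cite{KS1,KS2}.

Several ingredients have earlier sources. The use of residues follows \cite{J}. The eigenform expansions were studied in \cite{AG,GLW,FS}, and varying the dimension is Branson's device \cite{Br}. For expansions of harmonic maps between Poincar\'e metrics, see \cite{Ma} and the references there. Minimal extensions were used in \cite{CGK} to define extrinsic GJMS operators. On hyperbolic space, scalar integrals like \eqref{idea} are known in physics as contact Witten diagrams \cite{RZ}.

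The paper is organized as follows. Section \ref{prelim} treats the eigenform expansions and the map $\Phi$. Section \ref{families} defines the families and proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{fact}, and Theorem \ref{D} in Section \ref{nonlocal}. The Appendix collects identities for the normalizing constants.

\section{Preliminaries}\label{prelim}

In Sections \ref{collars}--\ref{BG}, $(M^m,h)$ is any Riemannian manifold with $m\ge3$. Inner products are extended complex bilinearly, and $\Delta=d\delta+\delta d$.

\subsection{Collars and the residue pairing}\label{collars}

A \emph{collar} over $h$ is a formal metric
$$
 h_+=t^{-2}(dt^2+h_t),\qquad h_t=\sum_{j\ge0}t^{2j}h_{(j)},\quad h_{(0)}=h.
$$
We use two standard facts (\cite[Chapter 4]{FG}, \cite[Lemma 2.1]{Gu}).
\begin{itemize}
\item[(F1)] For $\hat h=e^{2\varphi}h$, a formal change of coordinates turns $h_+$ into a collar over $\hat h$. It is the identity on $M$, commutes with $t\mapsto-t$, and satisfies $\hat t=te^{\varphi+O(t^2)}$.
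\item[(F2)] Call a collar \emph{Poincar\'e} if $\operatorname{Ric}(h_+)+mh_+$ vanishes to infinite order ($m$ odd), or is $O(t^{m-2})$ with leading coefficient trace-free on $TM$ ($m$ even). This condition is preserved in (F1). Poincar\'e collars exist. For odd $m$, all $h_{(j)}$ are natural tensors of $h$. For even $m$, this holds for $2j<m$ and for the trace of $h_{(m/2)}$.
\end{itemize}

Let $t^a\E^p$ be the space of formal $p$-forms
$$
 u=u^++\frac{dt}t\wedge u^-,\qquad u^\pm=\sum_{j\ge0}t^{a+2j}u_j^\pm,\quad
 u_j^+\in\Omega^p(M),\ u_j^-\in\Omega^{p-1}(M).
$$
We call $u^+$ and $u^-$ the tangential and the normal part. The subspace $t^a\E_0^p$ is defined by $u_0^-=0$. It consists of $t^a$ times the formal forms in the variable $t^2$, so it is preserved in (F1).

We let the dimension vary by means of an indeterminate $\tau$. Put
$$
 \kappa_p=\frac{m+\tau}2-p,\qquad\delta_\tau=t^\tau\delta_+t^{-\tau},\qquad\theta=t\partial_t,
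$$
where $d_+$ and $\delta_+$ are the differential and co-differential of $h_+$. Then $\delta_\tau^2=0$. Define the even series $K=1+O(t^2)$ of endomorphisms by $\langle\alpha,\beta\rangle_{h_t}dvol_{h_t}=\langle K\alpha,\beta\rangle_h\,dvol_h$, and let $\delta_t=K^{-1}\delta K$. On $p$-forms,
\begin{equation}\label{d-delta}
\begin{split}
 d_+u&=du^++\frac{dt}t\wedge(\theta u^+-du^-),\\
 \delta_\tau u&=t^2\delta_tu^+-(K^{-1}\theta K-2\kappa_p-2)u^--\frac{dt}t\wedge t^2\delta_tu^-.
\end{split}
\end{equation}

Let $u\in t^a\E^p$ and $v\in t^{a'}\E^p$, where $a+a'-2\kappa_p$ is an even integer and $v$ has compact support in $M$. The \emph{residue pairing} $[u,v]$ is the constant term of the Laurent series
\begin{equation}\label{pairing}
 t^{-2\kappa_p}\int_M\left(\langle Ku^+,v^+\rangle_h+t^{-2}\langle Ku^-,v^-\rangle_h\right)dvol_h.
\end{equation}
A Laurent series $\theta f$ has no constant term. Hence \eqref{d-delta} gives
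\begin{equation}\label{adj}
 [d_+u,v]=[u,\delta_\tau v].
\end{equation}
For $\tau=0$, $[u,v]$ is the coefficient of $\log(1/\varepsilon)$ in $\int_{t>\varepsilon}\langle u,v\rangle_{h_+}dvol_{h_+}$, computed near $M$ with long truncations of the series. It is unchanged in (F1), since the integral between $t=\varepsilon$ and $\hat t=\varepsilon$ has a Laurent expansion in $\varepsilon$.

\subsection{Poisson series}

Fix $p$, write $\kappa=\kappa_p$, and let $s$ be a second indeterminate. We consider the system
\begin{equation}\label{proca}
 \delta_\tau d_+u=(\kappa^2-s^2)u,\qquad\delta_\tau u=0,\qquad u\in t^{\kappa-s}\E_0^p.
\end{equation}

\begin{lem}\label{poisson}
Over the field $\C(s,\tau)$, the system \eqref{proca} has a unique solution $u=P_p(s)\omega$ with $u_0^+=\omega$. Write $u_j^\pm=T_j^\pm(s)\omega$. Then $T_j^+$ and $T_{j+1}^-$ are differential operators of orders at most $2j$ and $2j+1$, and they depend only on $h_{(0)},\dots,h_{(j)}$. Their products with $(s+\kappa)(1-s)_j$ are polynomial in $(s,\tau)$.
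\end{lem}

Here $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{proof}
By \eqref{d-delta}, the two parts of the first equation and the tangential part of the second one read
\begin{align}
 4j(s-j)u_j^+-(s+\kappa-2j)du_j^-&=\cdots,\label{e1}\\
 (\kappa^2-s^2)u_j^-&=\cdots,\label{e2}\\
 (s+\kappa+2-2j)u_j^-&=\cdots.\label{e3}
\end{align}
The dots stand for differential operators, polynomial in $(s,\tau)$, applied to the $u_i^\pm$ with $i<j$. The recursion \eqref{e1}, \eqref{e2} has a unique solution with $u_0^+=\omega$ and $u_0^-=0$. Applying $\delta_\tau$ to the first equation in \eqref{proca} gives the second one. Hence \eqref{e3} holds too. For $j=1$, it says that
\begin{equation}\label{T1}
 T_1^-=-\delta/(s+\kappa).
\end{equation}
The orders and the dependence on the $h_{(i)}$ follow by induction from \eqref{e1}, \eqref{e3} and \eqref{d-delta}.

The last claim holds for $j=0$. Let $j\ge1$ and assume it for smaller indices. Then \eqref{e1} gives it for $T_j^+$. Put $Y=(s+\kappa)(1-s)_jT_{j+1}^-$. By \eqref{e2} and \eqref{e3}, both $(\kappa^2-s^2)Y$ and $(s+\kappa-2j)Y$ are polynomial. The two factors are coprime in $\C[s,\tau]$, so $Y$ is polynomial.
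\end{proof}

We now regard $P_p(s)$ as a function of $s$ over $\C(\tau)$. Its poles lie at $s\in\N$ and $s=-\kappa$. They are distinct from each other and from $s=\kappa$, and they are simple. For $\tau=0$ these points can collide, which is the reason for introducing $\tau$.

Put
$$
 b_j(s)=\frac1{4^jj!\,(1-s)_j},\qquad\epsilon_k=\Res_{s=k}b_k(s),
$$
and define
\begin{equation}\label{L}
 L_{2k}^{(p)}=\epsilon_k^{-1}(\kappa_p+k)\Res_{s=k}T_k^+(s),\quad k\in\N.
\end{equation}
This operator is polynomial in $\tau$ by Lemma \ref{poisson}.

\begin{lem}\label{special}
The following relations hold over $\C(\tau)$.
\begin{itemize}
\item[(1)] $\Res_{s=k}P_p(s)=\dfrac{\epsilon_k}{\kappa_p+k}\,P_p(-k)L_{2k}^{(p)}$ for $k\in\N$.
\item[(2)] $d_+P_p(\kappa_p)=P_{p+1}(\kappa_{p+1})\,d$.
\item[(3)] $P_{p-1}(s)\delta$ is regular at $s=-\kappa_{p-1}$. If $W$ is its value there, then
$$
 \Res_{s=-\kappa_p}P_p(s)=-\frac1{2\kappa_{p-1}}\,d_+W.
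$$
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e1} and \eqref{e3}, a solution of \eqref{proca} at $s=-k$ or $s=\kappa$ is determined by $u_0^+$. At $s=-\kappa$, it is determined by $u_0^+$ and $u_1^-$. The residue at a simple pole is again a solution.

(1) The residue has $u_j^+=0$ for $j<k$ and $u_j^-=0$ for $j\le k$. So it lies in $t^{\kappa+k}\E_0^p$ and is a solution for $s=-k$. Its leading coefficient is given by \eqref{L}.

(2) The form $d_+P_p(\kappa_p)\omega\in\E_0^{p+1}$ is annihilated by $d_+$ and $\delta_\tau$, and its leading coefficient is $d\omega$.

(3) By \eqref{T1}, the residue of $P_p(s)\omega$ has $u_0^+=0$ and $u_1^-=-\delta\omega$. In particular, it vanishes on co-closed forms. In degree $p-1$, this proves the regularity. Now $d_+W\omega$ is annihilated by $d_+$ and $\delta_\tau$. As an element of $t^{2\kappa_p}\E_0^p$, it has $u_0^+=0$ and $u_1^-=2\kappa_{p-1}\delta\omega$. The formula follows by uniqueness.
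\end{proof}

\subsection{Branson-Gover operators}\label{BG}

For $h_t=h$, substitution in \eqref{e1} and \eqref{e3}, using $b_{j-1}=4j(j-s)b_j$, shows that
\begin{equation}\label{flatT}
 T_j^+=b_j(s)\Big(\Delta^j-\frac{2j}{s+\kappa}(d\delta)^j\Big),\qquad
 T_{j+1}^-=-\frac{b_j(s)}{s+\kappa}\,\delta\Delta^j.
\end{equation}
Thus $L_{2k}^{(p)}=(\kappa+k)(\delta d)^k+(\kappa-k)(d\delta)^k$ on Euclidean space. For $\tau=0$, this is the normalization of \cite{FJS}.

\begin{lem}\label{Lprop}
The operator $L_{2k}^{(p)}$ is formally self-adjoint. For $\tau=0$, we have $\star L_{2k}^{(p)}=-L_{2k}^{(m-p)}\star$.
\end{lem}

\begin{proof}
The forms $P_p(s)\omega$ and $P_p(2k-s)\eta$ have different eigenvalues, so their pairing vanishes by \eqref{adj}. Its only singular terms at $s=k$ are the integrals of $\langle T_k^+(s)\omega,\eta\rangle$ and $\langle\omega,T_k^+(2k-s)\eta\rangle$. Taking the residue proves the first claim.

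Let $I=t^{-\tau}\star_{h_+}$. Then $Id_+\delta_\tau=\delta_{-\tau}d_+I$. Hence $Id_+P_p(s)\omega$ solves the equations in \eqref{proca} in degree $m-p$ with parameter $-\tau$, for which $\kappa$ becomes $-\kappa$. We have $I(\frac{dt}t\wedge\beta)=t^{-2\kappa}\star_{h_t}\beta$ for a $p$-form $\beta$ on $M$, and $I\alpha=\pm t^{2-2\kappa}\frac{dt}t\wedge\star_{h_t}\alpha$ for a $(p+1)$-form $\alpha$. So this solution lies in $t^{-\kappa-s}\E_0^{m-p}$, and
$$
 Id_+P_p(s;\tau)=(\kappa-s)P_{m-p}(s;-\tau)\star.
$$
Take residues at $s=k$ using Lemma \ref{special}/(1), and compare leading coefficients. This gives $\star L_{2k}^{(p)}(\tau)=-L_{2k}^{(m-p)}(-\tau)\star$.
\end{proof}

Now let the collar be Poincar\'e, $\tau=0$ and $p\le\frac m2$. By \eqref{e1}, $L_{2k}^{(p)}\omega$ is a constant multiple of the obstruction, at order $t^{\kappa+k}$, to extending $t^{\kappa-k}\omega$ to an eigenform of $\Delta_{h_+}$ with eigenvalue $\kappa^2-k^2$. Aubry and Guillarmou \cite{AG} proved that this obstruction is a constant multiple of the operator of Branson and Gover (see also \cite{FS}, and \cite{GZ} for $p=0$). So \eqref{L} is the Branson-Gover operator. By Lemma \ref{Lprop}, the degrees $p>\frac m2$ give its Hodge conjugates, as in \cite{FJS}.

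\subsection{Extensions of the embedding}

Let $h_+$ and $g_+=r^{-2}(dr^2+g_r)$ be collars over $h=\iota^*g$ and $g$. An \emph{extension} of $\iota$ is a formal map $\Phi$ which, in local coordinates $x^a$ on $X$, has the form
$$
 r=t\exp\Big(\sum_{j\ge1}t^{2j}\psi_j\Big),\qquad x^a=\iota^a+\sum_{j\ge1}t^{2j}x_j^a
$$
with functions $\psi_j$, $x_j^a$ on $M$. The pull-back $\Phi^*$ commutes with the differentials. It maps $r^a\E^p$ to $t^a\E^p$ and $r^a\E_0^p$ to $t^a\E_0^p$, with coefficients polynomial in the exponent $a$.

Let $\zeta=\log r$, and let
$$
 \Box=\theta^2-m\theta+\big(\theta\log\sqrt{\det h_t}\big)\theta-t^2\Delta_{h_t}
$$
be the trace of the Hessian for $h_+$. In the coordinates $(\zeta,x^a)$, the tension field of $\Phi$ has the components
\begin{align*}
 \mathcal T^0&=\Box\zeta+r^{-2}\big(g_r-\tfrac r2\partial_rg_r\big)_{ab}\langle dx^a,dx^b\rangle_{h_+},\\
 \mathcal T^a&=\Box x^a-\big(2-rg_r^{-1}\partial_rg_r\big)^a_b\langle d\zeta,dx^b\rangle_{h_+}
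 +\Gamma^a_{bb'}(g_r)\langle dx^b,dx^{b'}\rangle_{h_+}.
\end{align*}
We call $\Phi$ \emph{harmonic} if these vanish to infinite order ($m$ odd) or are $O(t^{m+2})$ ($m$ even). The condition is preserved in (F1), because the Jacobian of the coordinate change with respect to $(\zeta,x^a)$ is a power series in $r^2$.

\begin{lem}\label{harmonic}
Harmonic extensions exist. The coefficients $x_j$ and $\psi_j$ are unique for all $j$ if $m$ is odd, and for $2j\le m$ if $m$ is even. They are universal expressions in $\iota$ and the $g_{(i)}$, $h_{(i)}$, with $i<j$ for $x_j$ and $i\le j$ for $\psi_j$. The tensor $h_{(j)}$ enters $\psi_j$ only through its trace.
\end{lem}

\begin{proof}
All components are even series in $t$. Their constant terms vanish; for $\mathcal T^0$, that term is $-m+\operatorname{tr}_h\iota^*g$. The coefficient of $t^{2j}$ in $\mathcal T^a$ is
$$
 2j(2j-m-2)x_j^a+\cdots,
$$
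where the dots only involve data of index less than $j$. The coefficient of $t^{2j}$ in $\mathcal T^0$ is
$$
 2\big(2j^2-m(j+1)\big)\psi_j+\cdots,
$$
where the dots involve in addition $x_j$, $g_{(j)}$ and $\operatorname{tr}_hh_{(j)}$. If $2j^2=m(j+1)$, then $j+1$ divides $2$, and so $j=m=1$. Hence we can solve successively for $x_1,\psi_1,x_2,\psi_2,\dots$ as long as $2j\ne m+2$. By uniqueness, the local solutions patch together.
\end{proof}

\section{Curved symmetry breaking operators}\label{families}

\subsection{Families of the first and second type}

We fix an arbitrary triple $(h_+,g_+,\Phi)$ of two collars and an extension. We use the same $\tau$ on both manifolds, so that $\bar\kappa_p=\kappa_p+\frac c2$. Given $N\in\N_0$, we put $\ell=\lfloor N/2\rfloor$ and
\begin{equation}\label{sz}
 s=\lambda+\frac{n+\tau}2,\qquad z=N-\lambda-\frac{m+\tau}2,\qquad\mbox{so that}\quad s+z=N+\frac c2.
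\end{equation}
Let $q=p$ for even $N$ and $q=p-1$ for odd $N$. We define $R_N^p(s,z):\Omega^p(X)\to\Omega^q(M)$ by
\begin{equation}\label{R}
 \int_M\langle R_N^p(s,z)\omega,\eta\rangle\,dvol_h=
 \begin{cases}
 [\Phi^*\bar P_p(s)\omega,\,P_p(z)\eta],&N\mbox{ even},\\
 [\Phi^*\bar P_p(s)\omega,\,d_+P_{p-1}(z)\eta],&N\mbox{ odd},
 \end{cases}
\end{equation}
for compactly supported $\eta$. In both cases, \eqref{pairing} is $t^{-2\ell}$ times a power series in $t^2$, because the first argument has $u_0^-=0$. Therefore \eqref{R} only involves
\begin{equation}\label{dep}
 \bar T_j^+,\ \bar T_{j+1}^-,\ T_j^\pm,\ h_{(j)},\ \psi_j\quad(j\le\ell)
 \qquad\mbox{and}\qquad x_j\quad(2j\le N+1).
\end{equation}
Integration by parts shows that $R_N^p$ is a differential operator of order at most $N$. For instance, $R_0^p=\iota^*$.

We normalize by
\begin{equation}\label{CN}
 C_N(s,z)=\frac{(-1)^\ell}{\nu_N\,b_\ell(s)\,b_\ell(z)},\qquad
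 \nu_N=\prod_{j=1}^\ell2j\,\big(2j+2(N-2\ell)+c-2\big).
\end{equation}
Note that $\nu_N=N!$ for $c=1$.

\begin{defn}\label{def-D}
With $s$ and $z$ as in \eqref{sz}, let
\begin{align*}
 D_N^{(p\to p)}(\lambda)&=-(z+\kappa_p)\,C_N(s,z)\,R_N^p(s,z)&&\mbox{for even $N$},\\
 D_N^{(p\to p-1)}(\lambda)&=-(s+\bar\kappa_p)\,C_N(s,z)\,R_N^p(s,z)&&\mbox{for odd $N$}.
\end{align*}
The families in Theorem \ref{A} are those for $\tau=0$, Poincar\'e collars and a harmonic extension.
\end{defn}

\begin{prop}\label{poly}
For any triple, these families are polynomial in $(\lambda,\tau)$.
\end{prop}

\begin{proof}
By \eqref{dep} and Lemma \ref{poisson}, the product of $R_N^p$ with
$$
 (s+\bar\kappa_p)(1-s)_\ell\,(z+\kappa_q)(1-z)_\ell
$$
is polynomial. These linear factors are pairwise non-proportional, since $s+z>2\ell$. Definition \ref{def-D} supplies all of them but one.

For even $N$, the missing factor is $s+\bar\kappa_p$. By Lemma \ref{special}/(3), the residue of \eqref{R} there is a multiple of
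$$
 [d_+\Phi^*\bar W\omega,P_p(z)\eta]=[\Phi^*\bar W\omega,\delta_\tau P_p(z)\eta]=0.
$$
For odd $N$, the missing factor is $z+\kappa_{p-1}$. By the same lemma, the residue of $P_{p-1}(z)$ there is exact. So $d_+P_{p-1}(z)$ has no pole there.
\end{proof}

\subsection{Covariance and naturality}

Let $\tau=0$ and $\hat g=e^{2\varphi}g$. Applying (F1) to both collars turns a triple for $g$ into a triple for $\hat g$.

\begin{prop}\label{natural}
The families of these two triples satisfy \eqref{cov}. For admissible $N$, Poincar\'e collars and harmonic $\Phi$, the family is natural and independent of all choices. The same holds for $p=q=0$ and even $N=m$.
\end{prop}

\begin{proof}
The system \eqref{proca} is unchanged in (F1). By uniqueness,
\begin{equation}\label{Pcov}
 \hat P_q(z)\,e^{(z-\kappa_q)\iota^*\varphi}=P_q(z),
\end{equation}
and similarly on $X$. The residue pairing is unchanged as well, while the pairing of $q$-forms on $M$ acquires the factor $e^{2\kappa_q\iota^*\varphi}$. Hence
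$$
 e^{(z+\kappa_q)\iota^*\varphi}\hat R_N^p\,e^{(s-\bar\kappa_p)\varphi}=R_N^p.
$$
Since $z+\kappa_q=N-\lambda-q$ and $s-\bar\kappa_p=\lambda+p$, this is \eqref{cov} for generic $\lambda$. It extends to all $\lambda$ by Proposition \ref{poly}.

Let $N$ be admissible. If $m$ is even, then $N+1\le m$. So Lemma \ref{harmonic} applies to all coefficients of $\Phi$ in \eqref{dep}, and the family only involves $g_{(j)}$ and $h_{(j)}$ with $2j\le N$. These are natural by (F2).

Finally, let $p=q=0$ and $N=m$ be even. Then $h_{(m/2)}$ enters only through $\psi_{m/2}$ and the volume factor $K$ on functions. Both depend only on its trace.
\end{proof}

\begin{bem}
If $g$ is locally conformally flat, it has a unique hyperbolic collar \cite[Chapter 7]{FG}. With this choice of $g_+$, the bound involving $n$ can be dropped. In particular, Theorems \ref{A}--\ref{C} hold in every order for all hypersurfaces of even-dimensional spheres.
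\end{bem}

\subsection{The flat case}\label{flat}

Let $\tau=0$ and $M=\R^{n-1}\subset\R^n$. Then $h_t=h$, $g_r=g$ and $\Phi(t,y)=(t,\iota(y))$. Put
$$
 w=\lambda+p,\qquad\sigma=\lambda+n-p,\qquad a_i=C_N(s,z)\,b_i(s)\,b_{\ell-i}(z).
$$
Writing out \eqref{CN} gives
$$
 a_i=(-1)^i2^\ell\frac{\ell!}{N!}\binom\ell i
 \prod_{k=i+1}^\ell(2\lambda+n-2k)\prod_{k=1}^i(2\lambda+n-2k-2\ell\pm1),
$$
with the upper sign for even $N$. These are the coefficients $\alpha_i^{(\ell)}(\lambda)$ and $\beta_i^{(\ell)}(\lambda)$ of \cite{FJS}.

\begin{prop}\label{flatprop}
For $N=2\ell\ge2$, we have
\begin{multline*}
 D_N^{(p\to p)}(\lambda)=\sum_{i+j=\ell}a_i\big(w\,(d\delta)^j\iota^*(\bar d\bar\delta)^i
 +(w-2i)(d\delta)^j\iota^*(\bar\delta\bar d)^i\\
 +(w-N)(\delta d)^j\iota^*(\bar\delta\bar d)^i\big),
\end{multline*}
where the middle term is present only for $0<i<\ell$. For $N=2\ell+1$, we have
\begin{multline*}
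 D_N^{(p\to p-1)}(\lambda)=\sum_{i+j=\ell}\big(-\sigma a_i(\delta d)^j\delta\iota^*(\bar\delta\bar d)^i
 +(\sigma-N)a_i(d\delta)^j\iota^*\bar\delta(\bar d\bar\delta)^i\\
 -\gamma_i(\delta d)^j\delta\iota^*(\bar d\bar\delta)^i\big),
\end{multline*}
where $\gamma_0=0$ and $\gamma_i=(\sigma-2i)a_i-(\sigma-2i+1)a_{i-1}$ for $i\ge1$.
\end{prop}

These are the formulas of \cite[Theorems 5.2.1 and 5.3.3]{FJS}.

\begin{proof}
Let $N=2\ell$ and $\sigma'=z+\kappa_p=N-w$. Then
$$
 R_N^p=\sum_{i+j=\ell}\big(T_j^+(z)^*\iota^*\bar T_i^+(s)+T_{j+1}^-(z)^*\iota^*\bar T_i^-(s)\big).
$$
We insert \eqref{flatT} and use $d\iota^*=\iota^*\bar d$. The terms ending in $(\bar\delta\bar d)^i$ can be read off directly. The coefficient of $(d\delta)^j\iota^*(\bar d\bar\delta)^i$ is $b_i(s)b_j(z)/(\sigma\sigma')$ times
$$
 (\sigma'-2j)(\sigma-2i)+4i(i-s)=-w\sigma.
$$
Here we used $\sigma'-2j=2i-w$ and $\sigma+w=2s$. Multiplication by $-\sigma'C_N$ gives the first formula.

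Let $N=2\ell+1$. By \eqref{flatT}, the tangential and normal coefficients of $d_+P_{p-1}(z)$ are $b_j(z)\,d\Delta^j$ and $b_j(z)\big((\sigma-N)\Delta^j+2j(\delta d)^j\big)$. Hence the family equals
$$
 \sum_{i+j=\ell}a_i\Big(-\delta\Delta^j\iota^*\big(\sigma\bar\Delta^i-2i(\bar d\bar\delta)^i\big)
 +\big((\sigma-N)\Delta^j+2j(\delta d)^j\big)\iota^*\bar\delta\bar\Delta^i\Big).
$$
The second formula follows from $(\delta d)^j\iota^*\bar\delta(\bar d\bar\delta)^i=(\delta d)^{j-1}\delta\iota^*(\bar d\bar\delta)^{i+1}$ for $j\ge1$.
\end{proof}

\subsection{Hodge conjugation}\label{hodge}

Let $c=1$ and choose a unit normal. We orient $M$ and $X$ locally, so that the normal plays the role of $\partial_n$. For both parities of $N$, we require
\begin{equation}\label{conj}
 D_N^{(p\to p-1)}(\lambda)=(-1)^{pn}\star D_N^{(n-p\to n-p)}(\lambda)\,\bar\star.
\end{equation}
This defines the even-order families of the second type and the odd-order families of the first type. Reversing both orientations changes nothing, so the definition is global. The new families satisfy \eqref{cov}, since the star operator on $p$-forms in dimension $n$ scales by $e^{(n-2p)\varphi}$. The flat families obey \eqref{conj} by \cite[Theorem 4.3.3]{FJS}. Together with Propositions \ref{poly}, \ref{natural} and \ref{flatprop}, this proves Theorem \ref{A}.

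\subsection{Examples}

Let $c=1$, and let $\Ha=\frac1m\operatorname{tr}\nabla d\iota$ be the mean curvature vector. The first step in Lemma \ref{harmonic} gives $x_1=\frac12\Ha$ and $\psi_1=-\frac14|\Ha|^2$. With $w$ and $\sigma$ as in Section \ref{flat}, we obtain
$$
 D_1^{(p\to p-1)}(\lambda)=-\sigma\,\delta\iota^*+(\sigma-1)\,\iota^*\bar\delta-\sigma(\sigma-1)\,\iota^*i_\Ha.
$$
Up to the sign convention for $\Ha$, this is the curved first-order family of \cite{FJS}.

Next, let $\mathsf P$ be the Schouten tensor, acting on forms as a derivation, and let $\mathsf J$ be its trace. Put $B_w=w\,d\delta+(w-2)\delta d+w(w-2)(2\mathsf P-\mathsf J)$. Since $h_{(1)}=-\mathsf P$, we find
\begin{multline*}
 D_2^{(p\to p)}(\lambda)=(2\lambda+n-2)B_w\iota^*-(2\lambda+n-3)\iota^*\bar B_w\\
 +(2\lambda+n-2)(2\lambda+n-3)\big((w-2)\iota^*i_\Ha\bar d+w\,d\iota^*i_\Ha+\tfrac12w(w-2)|\Ha|^2\iota^*\big).
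\end{multline*}
The four factorizations of this family can be seen directly from the formula.

\section{Factorization identities}\label{fact}

We prove the identities for an arbitrary triple, for all $N$, and with $m$, $n$ replaced by $m+\tau$, $n+\tau$. The computations take place over $\C(\tau)$. Both sides of each identity are polynomial in $\tau$, so we may put $\tau=0$ at the end. It suffices to treat the families of Definition \ref{def-D}. The identities for the remaining ones follow by conjugation, using \eqref{conj}, Lemma \ref{Lprop} and $\star d=\pm\delta\star$.

\subsection{Main factorizations}

\begin{proof}[Proof of Theorem \ref{B}]
Let $1\le k\le\ell$. At $s=k$, the factor $C_N$ has a simple zero. There we have $z>\ell$, so the operators $T_j^\pm(z)$ in \eqref{dep} are regular. By Lemma \ref{special}/(1), the residue of $R_N^p$ is
$$
 \frac{\epsilon_k}{\bar\kappa_p+k}\,R_{N-2k}^p(-k,z)\,\bar L_{2k}^{(p)}.
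$$
Now \eqref{C1} in the Appendix gives
\begin{equation}\label{m1}
 (\bar\kappa_p+k)\,(C_NR_N^p)(k,z)=(C_{N-2k}R_{N-2k}^p)(-k,z)\,\bar L_{2k}^{(p)}.
\end{equation}
The same argument applies at $z=k$, where $L_{2k}^{(q)}$ acts on $\eta$. Since this operator is formally self-adjoint,
\begin{equation}\label{m2}
 (\kappa_q+k)\,(C_NR_N^p)(s,k)=L_{2k}^{(q)}\,(C_{N-2k}R_{N-2k}^p)(s,-k).
\end{equation}

It remains to insert the prefactors of Definition \ref{def-D}. For even $N$, the factor $z+\kappa_p$ is the same on both sides of \eqref{m1}. In \eqref{m2}, it equals $\kappa_p+k$ on the left and $\kappa_p-k$ on the right. For odd $N$, the factor $s+\bar\kappa_p$ is the same on both sides of \eqref{m2}. In \eqref{m1}, it equals $\bar\kappa_p+k$ on the left and $\bar\kappa_p-k$ on the right. This proves \eqref{main1} and \eqref{main2}.

For $N=2k$, we have $C_0R_0^p=\iota^*$, and $z+\kappa_p=\bar\kappa_p+k$ at $s=k$. So \eqref{m1} and \eqref{m2} become \eqref{main3}.
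\end{proof}

\subsection{Supplementary factorizations}

\begin{proof}[Proof of Theorem \ref{C}]
We write $\kappa=\kappa_p$ and $\bar\kappa=\bar\kappa_p$. Since $\Phi^*$ commutes with the differentials, \eqref{adj} and \eqref{proca} imply
\begin{equation}\label{key}
 [\Phi^*\bar d_+u,\,d_+P_p(z)\eta]=(\kappa^2-z^2)\,[\Phi^*u,\,P_p(z)\eta].
\end{equation}
In each of the four cases, $(s,z)$ belongs to the left-hand side. We display one relation for $R_N$ and one for $C_N$. The latter is a case of \eqref{C2} or \eqref{C3}.

For \eqref{s1}, we have $N=2\ell$, $s=\bar\kappa$ and $z=N-\kappa$. Lemma \ref{special}/(2) on $X$ and \eqref{key} give
\begin{align*}
 2N(\kappa-\ell)\,R_N^p(s,z)&=R_{N-1}^{p+1}(s-1,z)\,\bar d,\\
 c\,C_N(s,z)&=4N(\bar\kappa-1)(\kappa-\ell)\,C_{N-1}(s-1,z).
\end{align*}
The prefactors of the two families are $-N$ and $-2(\bar\kappa-1)$. This proves \eqref{s1}.

For \eqref{s2}, we have $N=2\ell$, $s=N+\bar\kappa$ and $z=-\kappa$. Lemma \ref{special}/(3) on $M$ gives
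\begin{align*}
 \big((z+\kappa)R_N^p\big)(s,z)&=-\frac1{2(\kappa+1)}\,d\,R_{N-1}^p(s,z-1),\\
 c\,C_N(s,z)&=4N(\kappa+1)(\bar\kappa+\ell)\,C_{N-1}(s,z-1).
\end{align*}
The prefactor of the family of order $N-1$ is $-2(\bar\kappa+\ell)$. This proves \eqref{s2}.

For \eqref{s3}, we have $N=2\ell+1$, $s+\bar\kappa=2\ell+c$ and $z=\kappa+1$. Lemma \ref{special}/(2) on $M$ gives
\begin{align*}
 R_N^p(s,z)&=\delta\,R_{N-1}^p(s,z-1),\\
 (2\ell+c)(\kappa-\ell)\,C_N(s,z)&=c\,\kappa\,C_{N-1}(s,z-1).
\end{align*}
The prefactors are $-(2\ell+c)$ and $-2\kappa$. This proves \eqref{s3}.

For \eqref{s4}, we have $N=2\ell+1$, $s=-\bar\kappa_{p+1}=1-\bar\kappa$ and $z=\kappa+2\ell+c$. Lemma \ref{special}/(3) on $X$ and \eqref{key} give
\begin{align*}
 \big((s+\bar\kappa_{p+1})R_N^{p+1}\big)(s,z)&=\frac{(2\ell+c)(z+\kappa)}{2\bar\kappa}\,R_{N-1}^p(s-1,z)\,\bar\delta,\\
 (2\ell+c)(\bar\kappa+\ell)\,C_N(s,z)&=c\,\bar\kappa\,C_{N-1}(s-1,z).
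\end{align*}
The product of these two relations is \eqref{s4}. The proof is complete.
\end{proof}

\subsection{Applications}

Let $\omega\in\Omega^p(M)$ be closed and $\ell\ge1$. By Lemma \ref{special}/(2), we have $2\ell\,T_\ell^+\omega=dT_\ell^-\omega$ at $s=\kappa_p$. We multiply this by $(s+\kappa_p)/b_\ell(s)$ and use Lemma \ref{poisson}. It follows that the polynomial $L_{2\ell}^{(p)}\omega$ in $\tau$ vanishes at $\kappa_p=\ell$. We define the $Q$-curvature operator on closed forms by continuation in the dimension, that is, by
$$
 L_{2\ell}^{(p)}\omega=(\kappa_p-\ell)\,Q_{2\ell}^{(p)}\omega,\qquad Q_0^{(p)}=1.
$$
For even $m$ and $\tau=0$, the critical operator is $Q_{m-2p}^{(p)}$, and the gauge companion is $G_{m-2p+1}^{(p)}=\delta Q_{m-2p}^{(p)}$. The following result extends \cite[Theorem 4]{FJS}. The dot denotes the derivative in $\lambda$.

\begin{cor}\label{QG}
Let $m$ be even, $0\le p\le\frac m2$, and let $\omega\in\Omega^p(X)$ be closed. Then
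$$
 \dot D_{m-2p}^{(p\to p)}(-p)\,\omega=Q_{m-2p}^{(p)}\iota^*\omega
 \quad\mbox{and, for $p\ge1$,}\quad
 D_{m-2p+1}^{(p\to p-1)}(-p)\,\omega=-c\,G_{m-2p+1}^{(p)}\iota^*\omega.
$$
In particular, the left-hand sides depend only on $h$ and $\iota^*\omega$.
\end{cor}

\begin{proof}
Let $2\ell=m-2p$ and keep $\tau$ variable. By \eqref{s1}, or directly if $\ell=0$, we have $D_{2\ell}^{(p\to p)}(\lambda)\omega=(\lambda+p)F(\lambda,\tau)$ with a polynomial $F$. On the line $\lambda+p=\ell-\kappa_p$, \eqref{main3} gives $F=Q_{2\ell}^{(p)}\iota^*\omega$. On the line $\lambda+p=2(\ell-\kappa_p)$, \eqref{s3} gives $D_{2\ell+1}^{(p\to p-1)}(\lambda)\omega=-c\,\delta F$. Both lines pass through $(\lambda,\tau)=(-p,0)$.
\end{proof}

Differentiating \eqref{cov} at $\lambda=-p$ now gives $e^{(m-2p)\varphi}\hat Q\omega=Q\omega+L(\varphi\omega)$ for the critical operators. This is the transformation law of \cite{BG}.

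The identities also produce the operators of the third and fourth type in \cite{FJS}. Let $c=1$. Then $D_N^{(0\to0)}(N)=0$, by \eqref{s2} with $p=0$ for even $N$, and by \eqref{s3} with $p=n$ and \eqref{conj} for odd $N$. Hence $d\dot D_N^{(0\to0)}(N)$ and its Hodge conjugate are conformally covariant on every hypersurface.

\section{Non-local symmetry breaking operators}\label{nonlocal}

In this section, $\tau=0$. We assume that $M$ and $X$ are the boundaries of compact manifolds with interiors $M_+$ and $X_+$. These carry metrics $h_+$ and $g_+$ which near the boundary equal $t^{-2}(dt^2+h_t)$ and $r^{-2}(dr^2+g_r)$, where $h_t$ and $g_r$ are smooth and have even Taylor series. We also fix a map $\Phi:M_+\to X_+$ which is smooth up to the boundary and whose Taylor series is an extension of $\iota$.

The totally geodesic embedding $\mathbb H^{m+1}\subset\mathbb H^{n+1}$ is the model. By Borel's lemma, any triple over closed manifolds is realized at one end of such data on $M\times[0,1]$ and $X\times[0,1]$.

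Meromorphy is understood after pairing with fixed forms. \emph{Generic} means outside a discrete subset of $\C$, or outside a locally finite union of lines in $\C^2$.

\subsection{Poisson and scattering operators}

Let $\kappa=\kappa_p$ and $\mu=\kappa^2-s^2$. We use the following theorem of Vasy \cite[Theorem 1.1]{V}, with the mapping property stated there. The operator $\delta_+d_+(\Delta_{h_+}-\mu)^{-1}$ on $p$-forms continues meromorphically from $\Re s\gg0$ to $\C$. It maps forms which vanish to infinite order at $M$ to $t^{\kappa+s}$ times smooth forms with Taylor series in $\E_0^p$.

\begin{lem}\label{scatt}
There are meromorphic families $\Po_p(s):\Omega^p(M)\to\Omega^p(M_+)$ and $S_p(s):\Omega^p(M)\to\Omega^p(M)$ such that
$$
 (\delta_+d_+-\mu)\Po_p(s)\omega=0,\qquad\Po_p(s)\omega\sim P_p(s)\omega+P_p(-s)S_p(s)\omega.
$$
We have $\Po_p(s)=\Po_p(-s)S_p(s)$, and $S_p(s)$ is symmetric. The transpose of $\Po_p(s)$ maps forms which vanish to infinite order at $M$ to smooth forms.
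\end{lem}

\begin{proof}
We follow \cite{GZ}. The operator $G(s)=\mu^{-1}\big(\delta_+d_+(\Delta_{h_+}-\mu)^{-1}-1\big)$ is a right inverse of $\delta_+d_+-\mu$. The coefficients of $(s+\kappa)\Gamma(1-s)^{-1}P_p(s)\omega$ are entire, so $P_p(s)\omega$ has a Borel sum $\tilde u$ which is meromorphic in $s$. We put
$$
 \Po_p(s)\omega=\tilde u-G(s)(\delta_+d_+-\mu)\tilde u.
$$
The expansion of the second term is a formal solution in $t^{\kappa+s}\E_0^p$. So it has the form $P_p(-s)S_p(s)\omega$. The construction also allows $\omega$ to depend meromorphically on $s$.

Let $\Re s>0$ and $\mu\notin\R$. A solution with expansion in $t^{\kappa+s}\E_0^p$ is then co-closed and square integrable. It vanishes, because $\Delta_{h_+}$ is essentially self-adjoint. Hence $\Po_p(s)\omega$ does not depend on $\tilde u$. The same uniqueness, for $-s$, shows that $\Po_p(s)\omega=\Po_p(-s)S_p(s)\omega$.

Finally, let $s$ be generic, $u\sim P_p(s)\alpha+P_p(-s)\beta$ and $v\sim P_p(s)\alpha'+P_p(-s)\beta'$. By \eqref{d-delta}, the constant term of the boundary integral in Green's formula on $\{t>\varepsilon\}$ gives
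$$
 \int_{M_+}\big(\langle\delta_+d_+u,v\rangle-\langle u,\delta_+d_+v\rangle\big)
 =2s\int_M\big(\langle\beta,\alpha'\rangle-\langle\alpha,\beta'\rangle\big).
$$
For two solutions, this is the symmetry of $S_p(s)$. For $u=G(s)f$ and $v=\Po_p(s)\eta$, it gives $\int_{M_+}\langle f,\Po_p(s)\eta\rangle=2s\int_M\langle\beta,\eta\rangle$ with a smooth form $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

Let $v=\Po_p(z)\eta$ if $q=p$, and $v=d_+\Po_{p-1}(z)\eta$ if $q=p-1$. We define
\begin{equation}\label{Adef}
 \int_M\langle A^{(p\to q)}(s,z)\omega,\eta\rangle\,dvol_h
 =\int_{M_+}\langle\Phi^*\bar\Po_p(s)\omega,v\rangle\,dvol_{h_+}.
\end{equation}
Near $M$, and after integration over $M$, the integrand is a sum of four terms
$$
 t^{\frac c2+p-q\pm s\pm z}\,F_{\pm\pm}(t)\,\frac{dt}t.
$$
The functions $F_{\pm\pm}$ are smooth with even Taylor series, and their poles lie on lines on which $s$ or $z$ is constant. So \eqref{Adef} converges for generic $(s,z)$ with $|\Re s|+|\Re z|<\frac c2$. Taylor expansion of the $F_{\pm\pm}$ continues it meromorphically to $\C^2$, and the continuation is the finite part of the integral.

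At a generic point of the line $s+z=N+\frac c2$, a pole can only come from the coefficient of $t^{2\ell}$ in $F_{--}$. This coefficient is \eqref{R}, and it is multiplied by $(N+\frac c2-s-z)^{-1}$. This proves (3).

Next, we show that $A^{(p\to q)}(s,z)\omega$ is smooth for generic $(s,z)$. For such parameters, the boundary terms at $t=\varepsilon$ have no constant term, so we may integrate by parts in finite parts. Let $f=\Phi^*\bar\Po_p(s)\omega$ if $q=p$, and $f=\delta_+\Phi^*\bar\Po_p(s)\omega$ if $q=p-1$. Then \eqref{Adef} is the finite part of $\int\langle f,\Po_q(z)\eta\rangle$. On terms of order $t^a$, the operator $\delta_+d_+-\kappa_q^2+z^2$ is triangular to leading order, with diagonal entries $z^2-(a-\kappa_q)^2$ and $z^2-\kappa_q^2$. Generically, these do not vanish for the exponents in $f$. Solving formally and taking Borel sums, we write
$$
 f=(\delta_+d_+-\kappa_q^2+z^2)y+f_\infty,
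$$
where $y$ has the same exponents as $f$, and $f_\infty$ vanishes to infinite order. The first term contributes zero. The second one contributes a smooth form by Lemma \ref{scatt}.

The convergent integral \eqref{Adef} does not refer to $t$ or $r$, and the Poisson operators transform as in \eqref{Pcov}. This gives (1). Part (2) follows from $\Po(s)=\Po(-s)S(s)$ on both manifolds and the symmetry of $S_q(z)$. The proof is complete. \qed

\medskip

In the model, \eqref{Adef} is invariant under the isometries preserving $\mathbb H^{m+1}$. By (1), the operators $A^{(p\to q)}(s,z)$ then intertwine principal series on $S^n$ and $S^m$. For $c=1$, they are thus among the operators classified in \cite{KS2}.

\section*{Appendix: The normalizing constants}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The function $C_N(s,z)$ in \eqref{CN} is a symmetric polynomial in two variables. It satisfies
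\begin{align}
 \epsilon_k\,\partial_sC_N(k,z)&=C_{N-2k}(-k,z)\quad\mbox{for $z=N+\tfrac c2-k$, $1\le k\le\ell$},\label{C1}\\
 c\,C_{2\ell}(s,z)&=8\ell\,(s-1)(\ell-z)\,C_{2\ell-1}(s-1,z),\label{C2}\\
 (2\ell+c)(\ell+1-s)\,C_{2\ell+1}(s,z)&=c\,(1-s)\,C_{2\ell}(s-1,z).\label{C3}
\end{align}
Indeed, $b_{j-1}(s)=4j(j-s)b_j(s)$ implies $\Res_{s=k}b_\ell(s)=\epsilon_kb_{\ell-k}(-k)$. For $z$ as in \eqref{C1}, it also implies
$$
 \frac{b_{\ell-k}(z)}{b_\ell(z)}=(-1)^k\prod_{j=\ell-k+1}^\ell2j\,(2N+c-2k-2j)=(-1)^k\frac{\nu_N}{\nu_{N-2k}},
$$
where we replaced $j$ by $2\ell-k+1-j$ in the second factor. This proves \eqref{C1}. The identity \eqref{C2} follows from $\nu_{2\ell}=2\ell c\,\nu_{2\ell-1}$ and $b_{\ell-1}(s-1)=4\ell(1-s)b_\ell(s)$. The identity \eqref{C3} follows from $c\,\nu_{2\ell+1}=(2\ell+c)\nu_{2\ell}$ and $(\ell+1-s)b_\ell(s-1)=(1-s)b_\ell(s)$.

\end{document}
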